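\documentclass[12pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\hat f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{On the Besov regularity of SLE trace: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Friz and Tran on the Besov regularity of SLE$_\kappa$ trace, for every $\kappa>0$ and their full range of exponents. The derivative estimate of Johansson Viklund and Lawler, on which the original proof rests, is replaced by one It\^o computation and one stopping time. No distortion theorem, time change or change of measure is needed. The optimal variation and H\"older exponents follow for $\kappa\neq8$, with finite moments.
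\end{abstract}

\section{Introduction}

Chordal SLE$_\kappa$ is almost surely generated by a continuous curve $\gamma$ \cite{RS05,LSW04}, which we parametrize by half-plane capacity. For $\kappa\ne8$, Lind \cite{Lind08} and Johansson Viklund and Lawler \cite{JVL11} identified its critical H\"older exponent. It equals
\[
\alpha_*=1-\frac{\kappa}{24+2\kappa-8\sqrt{\kappa+8}}
\]
away from time $0$, and $\alpha_0=\min(\alpha_*,1/2)$ if time $0$ is included. The critical variation exponent
\[
p_*=\min(1+\kappa/8,\,2)
\]
was obtained by Werness \cite{Wer12} for $\kappa\le4$, and by Friz and Tran \cite{FT17} for all $\kappa\ne8$. Friz and Tran derived both kinds of regularity from a bound on the Besov seminorm
\[
\|\gamma\|_{W^{\delta,q};[\eps,T]}=\left(\int_\eps^T\!\!\int_\eps^T\frac{|\gamma(t)-\gamma(s)|^q}{|t-s|^{1+\delta q}}\,ds\,dt\right)^{1/q}.
\]
This note gives a simpler proof of that bound. To state it, put
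\[
r_c=\frac12+\frac4\kappa,\qquad
q(r)=\Big(1+\frac\kappa4\Big)r-\frac{\kappa r^2}{8},\qquad
\zeta(r)=r-\frac{\kappa r^2}{8},
\]
and $I=\{r<r_c: q(r)>1\}\subset(0,r_c)$.

\begin{thm}[{\cite[Theorems 1.1 and 4.2]{FT17}}]\label{thm:main}
Let $\kappa>0$, $r\in I$, $q=q(r)$, $\zeta=\zeta(r)$ and $0<\delta<\frac{q+\zeta}{2q}$. Then for all $0<\eps<T<\infty$,
\[
\E\|\gamma\|^q_{W^{\delta,q};[\eps,T]}<\infty .
\]
If $\zeta<2$, this also holds with $\eps=0$.
\end{thm}

We also recover its two main consequences in \cite{FT17}.

\begin{corollary}\label{cor:hol}
Let $\kappa\ne8$ and $0<\eps<T<\infty$. For $0<\alpha<\alpha_*$, the $\alpha$-H\"older seminorm of $\gamma$ on $[\eps,T]$ is in $L^q$ for some $q>1$. If $\alpha<\alpha_0$, one may take $\eps=0$.
\end{corollary}

\begin{corollary}\label{cor:var}
Let $\kappa\ne8$ and $T<\infty$. For $p>p_*$, the $p$-variation seminorm of $\gamma$ on $[0,T]$ is in $L^q$ for some $q>1$.
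\end{corollary}

The proof in \cite{FT17} has two parts. The first is the estimate $\E|\hf_t'(i)|^q\le Ct^{-\zeta/2}$, $t\ge1$, for the centered inverse Loewner maps $\hf_t$, quoted from \cite[Lemma 4.1]{JVL11}. It is proved there by a random time change, a Girsanov transformation and tail estimates for the resulting diffusion, building on \cite{Law09}. The second part splits $\gamma(t)-\gamma(s)$ into four terms. These are treated with two distortion lemmas and with H\"older's inequality, which brings in a second value of $r$. Yuan \cite{Yuan21} later obtained logarithmic refinements of the two corollaries from the forward flow. His argument uses distortion estimates on a grid of starting points, a time change to radial Bessel processes and, to remove the effect of time $0$, boundary proximity and transience estimates.

Here both parts are replaced by direct arguments. Since the range of $\delta$ is open, it suffices to have the derivative estimate with any exponent $\xi<\zeta$. The usual martingale of the reverse flow controls $|\hf_t'|^q$ with the weight $(\Imag\hf_t)^\zeta$. The difficulty is that this weight can be small when $\zeta>0$. However, the reverse flow is \emph{deterministically} forced to reach distance about $\sqrt{t/\log t}$ from the origin before time $t$. At that moment we switch to a supermartingale whose weight is at least $1$. The resulting estimate holds at every point of the half-plane. We may therefore apply it at the random point $w$ given by $\hf_s(w)=\hf_t(i\sqrt{t-s})$, which is independent of $\hf_s$. This bounds $\gamma(t)-\gamma(s)$ by two terms of the same kind.

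Several ingredients are borrowed. The martingale just mentioned is due to Rohde and Schramm \cite[Theorem 3.2]{RS05}, and we use the parametrization of \cite{Law09,JVL11}. The point $w$ appears in the proof of \cite[Theorem 3.6]{RS05}, where it is combined with Koebe's theorem. Supersolutions for derivative moments of SLE were used by Beliaev and Smirnov \cite{BS09}, and sums of two test functions with different boundary exponents by Beliaev, Duplantier and Zinsmeister \cite{BDZ17}. The passage from increments to Besov norms is that of \cite{FT17}. So is the use of the following embedding, which is needed only for the corollaries.

\begin{thm}[Friz--Victoir \cite{FV06}]\label{thm:emb}
Let $1<q<\infty$, $1/q<\delta<1$, $p=1/\delta$ and $\alpha=\delta-1/q$. There is $C<\infty$ such that every continuous path $x:[s,t]\to\mathbb C$ satisfies
\[
\|x\|_{p\text{-var};[s,t]}\le C(t-s)^{\alpha}\|x\|_{W^{\delta,q};[s,t]},
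\qquad
\|x\|_{\alpha\text{-H\"ol};[s,t]}\le C\|x\|_{W^{\delta,q};[s,t]}.
\]
\end{thm}

\section{Derivative moments for the inverse flow}

Let $\kappa>0$ and $U=\sqrt\kappa B$, with $B$ a standard Brownian motion. For $z$ in the upper half-plane $\HH$, the Loewner maps, their centered inverses and the trace are given by
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\quad g_0(z)=z,\qquad
\hf_t(z)=g_t^{-1}(z+U_t),\qquad
\gamma(t)=\lim_{y\downarrow0}\hf_t(iy).
\]
Fix $r\in(0,r_c)$. Written without an argument, $q$ and $\zeta$ mean $q(r)$ and $\zeta(r)$. Constants implied by $\lesssim$ depend only on $\kappa$ and the chosen exponents. For $b\in\R$ we have
\begin{equation}\label{eq:P}
P(b):=q(b)+\zeta(b)=P(r_c)-\frac\kappa4(r_c-b)^2,\qquad \zeta(b)\le\frac2\kappa .
\end{equation}
Both $q(\cdot)$ and $P(\cdot)$ vanish at $0$ and increase strictly on $[0,r_c]$.

The reverse flow started at $z=x+iy\in\HH$ is the solution $Z=X+iY$ of
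\begin{equation}\label{eq:Z}
Z_u=z-\int_0^u\frac{2}{Z_v}\,dv+U_u .
\end{equation}
For fixed $t$, Loewner's equation shows that
\begin{equation}\label{eq:rev}
u\longmapsto g_{t-u}(\hf_t(z))-U_{t-u},\qquad 0\le u\le t,
\end{equation}
solves \eqref{eq:Z} with $U_t-U_{t-u}$ in place of $U_u$. Hence the map $z\mapsto Z_t$ has the law of $\hf_t$. Put $D_u=|\partial_zZ_u|$ and $S_u=Y_u/|Z_u|\in(0,1]$. Since $\Real Z^{-2}=(1-2S^2)/|Z|^2$, equation \eqref{eq:Z} gives
\begin{equation}\label{eq:YD}
d\log Y=\frac{2}{|Z|^2}\,du,\qquad d\log D=\frac{2(1-2S^2)}{|Z|^2}\,du .
\end{equation}
In particular $d(Y^2)=4S^2\,du$, so that
\begin{equation}\label{eq:det}
y^2\le Y_u^2\le y^2+4u,\qquad |Z_u|\le|z|+2u/y+|U_u| .
\end{equation}

\begin{lemma}\label{lem:ito}
For $a,b\in\R$, the process $M^{a,b}=D^qY^aS^{-b}$ has drift $2|Z|^{-2}\beta_{a,b}(S)\,M^{a,b}$, where
\[
\beta_{a,b}(S)=a-\zeta(b)+\big(q-q(b)\big)(1-2S^2).
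\]
\end{lemma}

\begin{proof}
The real part of It\^o's formula for $\log Z$ reads
\[
d\log|Z|=-\Big(2+\frac\kappa2\Big)\frac{1-2S^2}{|Z|^2}\,du+\frac{X}{|Z|^2}\,dU .
\]
By this and \eqref{eq:YD}, the drift of $M^{a,b}=D^qY^{a-b}|Z|^b$ is $2|Z|^{-2}M^{a,b}$ times
\[
q(1-2S^2)+(a-b)-b\Big(1+\frac\kappa4\Big)(1-2S^2)+\frac{\kappa b^2}{4}(1-S^2).
\]
Now write $1-S^2=\frac12+\frac12(1-2S^2)$.
\end{proof}

A positive It\^o process with deterministic initial value and nonpositive drift is a supermartingale, by localization and Fatou's lemma. So there is no integrability to check in the next proof.

\begin{lemma}\label{lem:der}
Let $\xi<\zeta$. For all $t>0$ and $z=x+iy\in\HH$,
\[
\E|\hf_t'(z)|^q\lesssim\Big(1+\frac{t}{y^2}\Big)^{-\xi/2}\Big(\frac{|z|}{y}\Big)^{r_c}.
\]
\end{lemma}

\begin{proof}
By Brownian scaling we may take $y=1$. Then $M_0^{a,b}=|z|^b$ with $|z|\ge1$, and we must bound $\E D_t^q$. Note that $\beta_{a,r}=a-\zeta$, so $M^{\zeta,r}$ is a supermartingale. If $\zeta\le0$, this and \eqref{eq:det} already give the claim:
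\[
\E D_t^q\le(1+4t)^{-\zeta/2}\,\E M_t^{\zeta,r}\le(1+4t)^{-\zeta/2}|z|^r .
\]

Now let $\zeta>0$, and fix $a$ with $\max(\xi,0)<a<\zeta$. We use one supermartingale up to a stopping time and another one after it.

\smallskip
\emph{The first supermartingale.} We have $\beta_{a,r_c}(0)=a+q-P(r_c)<P(r)-P(r_c)<0$. Thus the continuous function $S^{r-r_c}\beta_{a,r_c}(S)$ of $S\in(0,1]$ is negative near $0$, and hence is bounded above by $A(\zeta-a)$ for some $A>0$. It follows that
\[
N=M^{a,r_c}+A\,M^{a,r}
\]
is a supermartingale, because its drift is $2|Z|^{-2}M^{a,r}\big[S^{r-r_c}\beta_{a,r_c}(S)-A(\zeta-a)\big]\le0$.

\smallskip
\emph{The second supermartingale.} As $P(0)<q<P(r)$, there is $m\in(0,r)$ with $P(m)=q$. Then $\zeta(m)=q-q(m)>0$ and $\beta_{0,m}(S)=-2\zeta(m)S^2\le0$, so $M^{0,m}$ is a supermartingale. To compare it with $N$, observe that \eqref{eq:P} gives
\[
(r_c-m)^2=\frac4\kappa\big(P(r_c)-q\big)\ge\frac4\kappa\,\zeta\ge\zeta^2 .
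\]
Hence $a+m\le r_c$, and since $S=Y/|Z|\le1$,
\begin{equation}\label{eq:cmp}
D^q\le M^{0,m}=|Z|^{-a}M^{a,a+m}\le|Z|^{-a}N .
\end{equation}

\smallskip
\emph{The stopping time.} Let $\rho=\sqrt{4t/\log(1+4t)}$ and $\tau=\inf\{u\ge0:|Z_u|\ge\rho\}$. By \eqref{eq:YD} and \eqref{eq:det},
\[
\int_0^t\frac{4\,du}{|Z_u|^2}=\log Y_t^2\le\log(1+4t)=\frac{4t}{\rho^2},
\]
which forces $\tau\le t$. Optional stopping and \eqref{eq:cmp} now yield
\[
\E D_t^q\le\E M_t^{0,m}\le\E M_\tau^{0,m}\le\rho^{-a}\,\E N_\tau\le\rho^{-a}N_0\le(1+A)\,\rho^{-a}|z|^{r_c}.
\]
Finally, $\rho\to1$ as $t\to0$ and $a>\xi$, so $\rho^{-a}\lesssim(1+t)^{-\xi/2}$ for all $t>0$.
\end{proof}

\section{Moments of SLE increments}

From now on $r\in I$, so that $q>1$. In this section we fix $\xi\in(-q,\zeta)$. This interval is nonempty because $P(r)>0$.

\begin{lemma}\label{lem:tip}
For all $t>0$ and $z=x+iy\in\HH$,
\[
\E|\hf_t(z)-\gamma(t)|^q\lesssim y^q\Big(1+\frac{t}{y^2}\Big)^{-\xi/2}\Big(\frac{|z|}{y}\Big)^{q+r_c}.
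\]
\end{lemma}

\begin{proof}
Integrating $\hf_t'$ from $0$ to $iy$ and then from $iy$ to $z$, we get
\[
|\hf_t(z)-\gamma(t)|\le y\int_0^1|\hf_t'(i\lambda y)|\,d\lambda+|x|\int_0^1|\hf_t'(\lambda x+iy)|\,d\lambda .
\]
Let $K=1+t/y^2$, and note that $K\le1+t/(\lambda y)^2\le\lambda^{-2}K$. By Minkowski's inequality and Lemma \ref{lem:der},
\[
\|\hf_t(z)-\gamma(t)\|_{L^q}\lesssim K^{-\xi/(2q)}\left(y\int_0^1\max(1,\lambda^{\xi/q})\,d\lambda+|z|\Big(\frac{|z|}{y}\Big)^{r_c/q}\right).
\]
The integral is finite since $\xi>-q$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:inc}
For all $0<s<t<\infty$,
\[
\E|\gamma(t)-\gamma(s)|^q\lesssim(t-s)^{(q+\xi)/2}\,t^{-\xi/2}.
\]
\end{lemma}

\begin{proof}
Put $y=\sqrt{t-s}$, so that the asserted bound is $y^q(t/y^2)^{-\xi/2}$. Let $w=g_s(\hf_t(iy))-U_s$. Then $\hf_s(w)=\hf_t(iy)$, and therefore
\[
|\gamma(t)-\gamma(s)|\le|\hf_t(iy)-\gamma(t)|+|\hf_s(w)-\gamma(s)| .
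\]
Lemma \ref{lem:tip} gives the bound for the first term, since $t/y^2\le1+t/y^2\le2t/y^2$.

By \eqref{eq:rev}, $w$ is the position at time $y^2$ of the reverse flow started at $iy$ and driven by $(U_t-U_{t-u})_{0\le u\le t-s}$. So $w$ is independent of $(\hf_s,\gamma(s))$, and \eqref{eq:det} gives
\[
y\le\Imag w\le\sqrt5\,y,\qquad |w|\le3y+|U_t-U_s| .
\]
In particular $t/(5y^2)\le1+s/(\Imag w)^2\le t/y^2$. Conditioning on $w$ and applying Lemma \ref{lem:tip} at time $s$, we obtain
\[
\E|\hf_s(w)-\gamma(s)|^q\lesssim y^q\Big(\frac{t}{y^2}\Big)^{-\xi/2}\,\E\Big[\Big(3+\frac{|U_t-U_s|}{y}\Big)^{q+r_c}\Big].
\]
The last expectation is a finite constant, because $(U_t-U_s)/y$ has the law of $U_1$.
\end{proof}

\section{Besov regularity of the trace}

The following statement contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:besov}
Let $\kappa>0$, $r\in I$ and $0<\delta<\frac{q+\zeta}{2q}$. For all $0\le\eps<T<\infty$,
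\[
\E\|\gamma\|^q_{W^{\delta,q};[\eps,T]}\lesssim\int_\eps^Tt^{q/2-\delta q}\,dt .
\]
The right side is finite if $\eps>0$ or $\delta<\frac12+\frac1q$. The latter inequality is automatic when $\zeta\le2$.
\end{thm}

\begin{proof}
The assumption on $\delta$ says that $-q<(2\delta-1)q<\zeta$. Choose $\xi$ with $(2\delta-1)q<\xi<\zeta$, so that $\eta:=(q+\xi)/2-\delta q$ is positive. By Tonelli's theorem and Lemma \ref{lem:inc},
\[
\E\|\gamma\|^q_{W^{\delta,q};[\eps,T]}\lesssim\int_\eps^Tt^{-\xi/2}\int_0^t(t-s)^{\eta-1}\,ds\,dt=\frac1\eta\int_\eps^Tt^{q/2-\delta q}\,dt .\qedhere
\]
\end{proof}

\begin{remark}
Since $\zeta=q-\kappa r/4<q$, we always have $\delta<1$. Parameters allowing $\eps=0$ exist for every $\kappa>0$, including $\kappa=8$. Indeed, $q(r_c)=1+2/\kappa+3\kappa/32>1$, so some $r\in I$ has $q<2$ and hence $\zeta<2$.
\end{remark}

\section{The optimal variation exponent}

Theorems \ref{thm:besov} and \ref{thm:emb} together give the following.

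\begin{thm}\label{thm:var}
Let $r\in I$ and $\frac1q<\delta<\frac{q+\min(\zeta,2)}{2q}$. Then $\E\|\gamma\|^q_{p\text{-var};[0,T]}<\infty$ for all $p\ge1/\delta$ and $T<\infty$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Let $r_0=\min(1,8/\kappa)$. Substitution gives $P(r_0)=2$ and $q(r_0)=p_*>1$, so $\zeta(r_0)<2$. Also $r_0<r_c$, because $r_c$ is the midpoint of $1$ and $8/\kappa\ne1$. Hence, for $r$ slightly larger than $r_0$, we have $r\in I$, $q+\zeta>2$, $\zeta<2$ and $q<p$. The range of $\delta$ in Theorem \ref{thm:var} is then nonempty, and every $\delta$ in it satisfies $1/\delta<q<p$.
\end{proof}

The exponent $p_*$ cannot be lowered, as it is the Hausdorff dimension of the trace \cite{Be08}.

\section{The optimal H\"older exponent}

Taking $\delta=\alpha+1/q$ in Theorems \ref{thm:besov} and \ref{thm:emb}, we obtain the H\"older counterpart.

\begin{thm}\label{thm:hol}
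Let $r\in I$ and $0<\alpha<\frac{q+\zeta-2}{2q}$. Then $\E\|\gamma\|^q_{\alpha\text{-H\"ol};[\eps,T]}<\infty$ for all $0<\eps<T<\infty$. If $\alpha<1/2$, which is automatic when $\zeta\le2$, this also holds with $\eps=0$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:hol}]
Put $\sigma=\sqrt{\kappa+8}\ne4$ and take $r=4(\sigma-2)/\kappa$, the optimizer found in \cite{FT17}. Then
\[
r_c-r=\frac{(\sigma-4)^2}{2\kappa}>0,\qquad q=\frac{\sigma(\sigma-2)^2}{\kappa},\qquad \zeta=q-\sigma+2,
\]
and consequently
\[
\frac{q+\zeta-2}{2q}=1-\frac{\sigma}{2q}=\alpha_*=\frac{(\sigma-4)^2}{2(\sigma-2)^2}>0 .
\]
In particular $q>\sigma/2>1$. So $r\in I$, and Theorem \ref{thm:hol} applies to every $\alpha\in(0,\alpha_*)$.
\end{proof}

That $\alpha_*$ and $\alpha_0$ cannot be raised is part of \cite[Theorem 1.1]{JVL11}.

\section{Further remarks}

\noindent\textbf{The condition at time zero.}
For $\eps=0$, Theorem \ref{thm:besov} replaces the hypothesis $\zeta<2$ of \cite{FT17} by the weaker $\delta<\frac12+\frac1q$. This condition is necessary. By scaling,
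\[
\int_0^t\frac{\E|\gamma(t)-\gamma(s)|^q}{(t-s)^{1+\delta q}}\,ds=c\,t^{q/2-\delta q}
\]
with $c>0$, which is not integrable at $t=0$ when $\delta\ge\frac12+\frac1q$. See \cite{BFG20} for a description of the behaviour at time $0$ in terms of weighted spaces.

\medskip
\noindent\textbf{The endpoint exponent.}
For $\zeta>0$, our proof of Lemma \ref{lem:der} does not reach the exponent $\xi=\zeta$ of \cite[Lemma 4.1]{JVL11}. The gap $\zeta-a$ absorbs the positive part of the drift of $M^{a,r_c}$, and the gap $a-\xi$ absorbs the logarithm in $\rho$. This costs nothing in Theorem \ref{thm:main} or its corollaries, where the inequalities on $\delta$, $\alpha$ and $p$ are strict.

\begin{thebibliography}{Yuan21}

\bibitem[Be08]{Be08}
V.~Beffara, The dimension of the SLE curves, \emph{Ann. Probab.} 36 (2008), 1421--1452.

\bibitem[BDZ17]{BDZ17}
D.~Beliaev, B.~Duplantier and M.~Zinsmeister, Integral means spectrum of whole-plane SLE, \emph{Comm. Math. Phys.} 353 (2017), 119--133.

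\bibitem[BS09]{BS09}
D.~Beliaev and S.~Smirnov, Harmonic measure and SLE, \emph{Comm. Math. Phys.} 290 (2009), 577--595.

\bibitem[BFG20]{BFG20}
C.~Bellingeri, P.~K.~Friz and M.~Gerencs\'er, Singular paths spaces and applications, arXiv:2003.03352.

\bibitem[FT17]{FT17}
P.~K.~Friz and H.~Tran, On the regularity of SLE trace, \emph{Forum Math. Sigma} 5 (2017), e19. Numbering as in arXiv:1611.01107.

\bibitem[FV06]{FV06}
P.~Friz and N.~Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006), 631--637.

\bibitem[JVL11]{JVL11}
F.~Johansson Viklund and G.~F.~Lawler, Optimal H\"older exponent for the SLE path, \emph{Duke Math. J.} 159 (2011), 351--383.

\bibitem[Law09]{Law09}
G.~F.~Lawler, Multifractal analysis of the reverse flow for the Schramm--Loewner evolution, in \emph{Fractal Geometry and Stochastics IV}, Progr. Probab. 61, Birkh\"auser, 2009, 73--107.

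\bibitem[LSW04]{LSW04}
G.~F.~Lawler, O.~Schramm and W.~Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004), 939--995.

\bibitem[Lind08]{Lind08}
J.~R.~Lind, H\"older regularity of the SLE trace, \emph{Trans. Amer. Math. Soc.} 360 (2008), 3557--3578.

\bibitem[RS05]{RS05}
S.~Rohde and O.~Schramm, Basic properties of SLE, \emph{Ann. of Math.} 161 (2005), 883--924.

\bibitem[Wer12]{Wer12}
B.~M.~Werness, Regularity of Schramm--Loewner evolutions, annular crossings, and rough path theory, \emph{Electron. J. Probab.} 17 (2012), no.~81.

\bibitem[Yuan21]{Yuan21}
Y.~Yuan, Refined regularity of SLE, arXiv:2109.12992.

\end{thebibliography}

\end{document}
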